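\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ca}{\mathscr{C}}
\newcommand{\shc}{\mathcal{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Seed}{\mathscr{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\de}{\mathfrak{d}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tens}{\otimes}
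\newcommand{\hc}{\mathbin{\nabla}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Cluster structures by division]{Cluster structures on module categories
over quantum affine algebras by division in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum affine algebra, R-matrix, Cluster algebra, Monoidal categorification}

\begin{document}

\begin{abstract}
Kashiwara, Kim, Oh and Park proved that the category $\Ca_J$ generated by a
suitable chain of modules of type $A_\infty$ over a quantum affine algebra is a
monoidal categorification of a cluster algebra. We give a short proof, under
weaker hypotheses, which stays inside $\Ca_J$. It rests on a lemma about division
by the class of a real simple module. The lemma yields both the T-system and all
the successive mutations.
\end{abstract}

\maketitle
\tableofcontents

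\section*{Introduction}

A \emph{monoidal categorification} of a cluster algebra, in the sense of
Hernandez--Leclerc (\cite{HL10}), realizes it as a Grothendieck ring in which the
cluster monomials are classes of real simple objects. Let $U_q'(\g)$ be a quantum
affine algebra of arbitrary type, let $J=\Z$ and let $N\ge2$. In \cite{KKOP19},
Kashiwara--Kim--Oh--Park considered a family $\{V_a\}_{a\in J}$ of
$U_q'(\g)$-modules whose R-matrices define a quiver of type $A_\infty$, and such
that every $V_a\tens\cdots\tens V_{a+N-1}$ has trivial head. Their main theorem
(\cite[Theorem 6.10]{KKOP19}) states, under a few further hypotheses, that the
category $\Ca_J$ generated by this family is a monoidal categorification of a
cluster algebra $\A(N)$ which depends only on $N$.

Their proof starts from the monoidal categorification of quantum unipotent
coordinate rings by quiver Hecke algebras (\cite{KKKO18}). It passes to a limit of
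type $A_\infty$, then to a localization $\mathcal T_N$ of a quotient category,
and finally adjusts the Schur--Weyl duality functor of \cite{KKK18} so that it
factors through $\mathcal T_N$. The same authors later introduced invariants $\La$
and $\de$ for $U_q'(\g)$-modules, and proved a criterion for monoidal
categorification which requires a compatible seed together with modules realizing
all of its first mutations (\cite{KKOP20}). In \cite{KKOP24,KKOP25} they applied it
to a much larger class of categories, by means of affine determinantial modules,
PBW theory and duality functors. This is the work closest to ours. Other
related work includes Naoi's extended T-systems (\cite{Nao23}) and Qin's approach
to monoidal categorification by triangular bases (\cite{Qin17}).

Here we prove the theorem directly (Theorem~\ref{thm:main}). The inputs are the
general facts on tensor products of simple modules listed in
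Proposition~\ref{prop:R}, the Laurent phenomenon, and the Desnanot--Jacobi
identity. We do not assume any earlier monoidal categorification, criterion or
T-system, and we use no localization, PBW theory or quantum cluster algebra.
Quiver Hecke algebras occur only in \S\,\ref{sec:compare}, because the initial
seed of \cite{KKOP19} is phrased in their language and has to be matched with ours.

\medskip
In more detail, let $M$ be a real simple module and $z$ a \emph{virtual} module.
Multiplication by $[M]$ cannot cancel the terms of $z$ on which $\La(M,-)$ or
$\La(-,M)$ is largest. It follows that $z$ is the class of a simple module whenever
$[M]z$ is narrow enough with respect to these two degrees
(Lemma~\ref{lem:div}). We use this twice.
\begin{enumerate}[{\rm(a)}]
\item Applied to an exchange relation, it shows that the new cluster variable is
simple. So the hypothesis on first mutations can be dropped from the criterion
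of \cite{KKOP20}, and no mutated module has to be constructed
(Theorem~\ref{thm:crit}).
\item Applied to the Desnanot--Jacobi identity, it shows that the solid minors of
the matrix of classes $[\hd(V_c\tens\cdots\tens V_d)]$ are simple, and it gives the
T-system (Theorem~\ref{thm:T}).
\end{enumerate}
The compatibility of the initial seed then follows from skew-symmetry, and the
equality $K(\Ca_J)=\A(N)$ from unique factorization.

We have not found Lemma~\ref{lem:div} or Theorem~\ref{thm:crit} in the
literature. The idea of following the two extreme terms of a product goes back to
Leclerc (\cite{Lec03}) and is central in Qin's work. The determinantal solution
of the T-system of type $A$ is classical (\cite{KNS94}). Other borrowed arguments
are credited where they occur.

\medskip
Section~\ref{sec:R} collects what we need about R-matrices.
Section~\ref{sec:cluster} contains the division lemma and the criterion.
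Section~\ref{sec:det} constructs the determinantial modules in $\Ca_J$, and
Section~\ref{sec:main} proves the main theorem.

\section{Quantum affine algebras and R-matrices}\label{sec:R}

\subsection{The invariants $\La$ and $\de$}
Let $\Ca_\g$ be the category of finite-dimensional integrable $U_q'(\g)$-modules
over the algebraic closure of $\mathbb C(q)$, and let $\one$ be the trivial module.
The Grothendieck ring $K(\Ca_\g)$ is a commutative integral domain
(\cite{FR99,Her10}). Every module $M$ has a right dual $\D M$ and a left dual
$\D^{-1}M$, and
\begin{equation}\label{eq:adj}
\Hom(M\tens X,Y)\simeq\Hom(X,\D M\tens Y).
\end{equation}
A simple module $M$ is \emph{real} if $M\tens M$ is simple. We write $M\hc S$ for
the head of $M\tens S$. A \emph{factor} always means a composition factor.

For simple modules $M$ and $S$, let $\de(M,S)\in\Z_{\ge0}$ be the order of zero at
$z=1$ of $d_{M,S}(z)d_{S,M}(z)$, where $d_{M,S}$ is the denominator of the
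normalized R-matrix. Let $\La(M,S)\in\Z$ be the degree of the R-matrix defined in
\cite[Definition 3.6]{KKOP20}. We need only the following properties.

\begin{proposition}[\cite{KKKO15,KKOP20}]\label{prop:R}
Let $L$, $M$ and $S$ be simple modules.
\begin{enumerate}[{\rm(R1)}]
\item $\La(M,S)+\La(S,M)=2\de(M,S)$.
\item Every factor $T$ of $M\tens S$ satisfies
\[\La(L,T)\le\La(L,M)+\La(L,S),\qquad \La(T,L)\le\La(M,L)+\La(S,L),\]
and hence $\de(L,T)\le\de(L,M)+\de(L,S)$. These are equalities if $M\tens S$ is simple.
\end{enumerate}
Assume moreover that $M$ is real.
\begin{enumerate}[{\rm(R1)}]\setcounter{enumi}{2}
\item $M\hc S$ and $S\hc M$ are simple, and are isomorphic to the socles of
$S\tens M$ and $M\tens S$, respectively.
\item $M\tens S$ is simple if and only if $\de(M,S)=0$. If $\de(M,S)=1$, then it has
length two, so that $[M][S]=[M\hc S]+[S\hc M]$.
\item $\La(M,M\hc S)=\La(M,S)$, and every simple $T$ occurring in $[M][S]-[M\hc S]$
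has $\La(M,T)<\La(M,S)$. Likewise $\La(S\hc M,M)=\La(S,M)$, and every simple $T$
occurring in $[M][S]-[S\hc M]$ has $\La(T,M)<\La(S,M)$.
\end{enumerate}
\end{proposition}

Property (R3) is the main result of \cite{KKKO15}. The others are in
\cite{KKOP20}: see Proposition 3.16 for (R1), Proposition 3.9 and Lemma 3.10 for
(R2), Corollary 3.17 and Proposition 4.7 for (R4), and Theorem 4.11 for (R5).

\subsection{First consequences}
We say that simple modules $M$ and $S$ \emph{commute} if $\de(M,S)=0$. By (R2) and
(R4), a tensor product of pairwise commuting real simple modules is real simple.
By (R4), the functor $\D$ preserves and reflects commutation of real simple
modules. A real simple $M$ commutes with $\D M$ only if $M\simeq\one$, because the
evaluation $M\tens\D M\to\one$ is then bijective and $\dim M=1$.

The next lemma is essentially known; compare
\cite[Lemma 2.22, Proposition 2.25]{KKOP24}, and \cite{LM18} for the argument in (v).

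\begin{lemma}\label{lem:basic}
All the modules named below are simple.
\begin{enumerate}[{\rm(i)}]
\item If $L$ commutes with $M$ and $S$, then $\La(L,T)=\La(L,M)+\La(L,S)$ for every
factor $T$ of $M\tens S$.
\item If $M$ is real, then $M\hc-$ and $-\hc\D M$ are mutually inverse bijections on
isomorphism classes of simple modules.
\item If $L$, $M$ are real and $\D L$ commutes with $M$, then
$L\hc(S\hc M)\simeq(L\hc S)\hc M$.
\item If $M$ is real and $\de(M,S)\le1$, then $M$ commutes with $M\hc S$ and $S\hc M$.
\item If $M$, $M'$ are real and $\de(M,M')\le1$, then $M\hc M'$ is real.
\item Let $L$ be real, $\de(L,A)\le1$ and $\de(L,B)\le1$. Then $L$ commutes with any
common factor $S$ of $(A\hc L)\tens B$ and $A\tens(L\hc B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two inequalities in (R2) add up to $2\de(L,T)\le0$, so both are equalities.

(ii) By \eqref{eq:adj}, a simple $T$ is a quotient of $M\tens S$ if and only if $S$
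embeds in $\D M\tens T$. Now apply (R3).

(iii) Both composites of $-\hc\D L$ and $-\hc M$ are equal to $-\hc(\D L\tens M)$.
Thus $-\hc M$ commutes with $-\hc\D L$, and hence with its inverse $L\hc-$.

(iv) Use (R2) if $\de(M,S)=0$. If $\de(M,S)=1$, then (R4) and (R5) show that
$\de(M,T)<1$ for both factors $T$ of $M\tens S$.

(v) Put $S=M\hc M'$. By (iv), $T=M'\tens S\simeq S\tens M'$ is simple. The module
$S\tens S$ is a quotient of $M\tens T$ and a submodule of $T\tens M$. So its head and
its socle are both $M\hc T$. This factor has multiplicity one by (R5), so $S\tens S$
is simple.

(vi) By (iv) and (R5), $\La(L,A\hc L)=-\La(A,L)$ and $\La(L\hc B,L)=-\La(L,B)$. Hence
(R2) gives $\La(L,S)\le-\La(A,L)+\La(L,B)$ and $\La(S,L)\le\La(A,L)-\La(L,B)$. Add these.
\end{proof}

\section{Cluster algebras and monoidal categorification}\label{sec:cluster}

In this section, $\shc$ is a full subcategory of $\Ca_\g$ which contains $\one$ and
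is stable under subquotients, extensions and tensor products.

\subsection{Cluster algebras}
Let $\K$ be a countable set. A \emph{seed} consists of algebraically independent
elements $\{x_i\}_{i\in\K}$ of a field and a skew-symmetric integer matrix
$B=(b_{ij})_{i,j\in\K}$ with finitely many non-zero entries in each column. There
are no frozen indices. Put $[t]_+=\max(t,0)$. The mutation at $k$ replaces $x_k$ by
\[x_k'=x_k^{-1}\Bigl(\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+}\Bigr).\]
It replaces $b_{ij}$ by $-b_{ij}$ if $k\in\{i,j\}$, and by
$b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+$ otherwise. The cluster algebra $\A$ is the
ring generated by the variables of all seeds obtained by finitely many mutations.
The \emph{Laurent phenomenon} (\cite{FZ02}) says that every element of $\A$ is a
Laurent polynomial over $\Z$ in every cluster. It holds for infinite $\K$, since a
finite sequence of mutations involves finitely many indices.

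\begin{lemma}[cf.\ \cite{GLS13}]\label{lem:irr}
Let $\{x_i\}$ be a cluster of $\A$ and $k\in\K$.
\begin{enumerate}[{\rm(i)}]
\item If $y$ is a Laurent monomial in the cluster mutated at $k$ and $r\ge1$, then
$x_k^{-r}y\notin\A$.
\item If $x_k=fg$ with $f,g\in\A$, then $f=\pm1$ or $g=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $x_k$ would be a unit in the ring of Laurent polynomials in the
mutated cluster. But there it is a sum of two Laurent monomials.

(ii) The elements $f$ and $g$ are units of $\Z[x_i^{\pm1}]_{i\in\K}$, hence Laurent
monomials up to sign. By (i), they have no negative exponent.
\end{proof}

\subsection{Monoidal seeds}
A \emph{monoidal seed} in $\shc$ is a pair $\Seed=(\{M_i\}_{i\in\K},B)$, with $B$ as
above and $M_i$ pairwise commuting real simple modules in $\shc$. Let $\{e_i\}$ be the
standard basis of $\Z^{\oplus\K}$. Define a skew-symmetric form by
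$\la(e_i,e_j)=\La(M_i,M_j)$, and put
\[x_i=[M_i],\qquad \beta_k=\sum_i b_{ik}e_i,\qquad
P_k^{\pm}=\bigotimes_i M_i^{\tens[\pm b_{ik}]_+}.\]
We call $\Seed$ \emph{compatible} if
\begin{equation}\label{eq:comp}
\la(e_i,\beta_k)=-2\delta_{ik}\qquad\text{for all }i,k\in\K.
\end{equation}
Note that $\la(e_i,\beta_k)=\La(M_i,P_k^+)-\La(M_i,P_k^-)$ by (R2).

\begin{lemma}[cf.\ \cite{HL10,KK19}]\label{lem:laurent}
Let $\Seed$ be a compatible monoidal seed.
\begin{enumerate}[{\rm(i)}]
\item The $x_i$ are algebraically independent.
\item If the class of a module $T$ is a Laurent polynomial in the $x_i$, then the
class of each factor $S$ of $T$ is a Laurent polynomial in the $x_i$ with
coefficients in $\Z_{\ge0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A monomial $\prod x_i^{n_i}$ is the class of a simple module $X$, and
$\La(X,P_k^-)-\La(X,P_k^+)=2n_k$. So distinct monomials are distinct members of a basis.

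(ii) Choose a monomial $[X]$ such that $[X\tens T]$ is a polynomial. Then every factor
of $X\tens T$, and in particular every factor of $X\tens S$, has a monomial as its class.
\end{proof}

Thus a compatible $\Seed$ defines a cluster algebra $\A(\Seed)$ in the field of
fractions of $K(\shc)$.

\begin{definition}
The seed $\Seed$ \emph{admits a mutation} at $k$ if there is a real simple
$M_k'\in\shc$ which commutes with $M_i$ for all $i\ne k$ and fits in exact sequences
\begin{equation}\label{eq:ses}
0\to P_k^+\to M_k\tens M_k'\to P_k^-\to0,\qquad
0\to P_k^-\to M_k'\tens M_k\to P_k^+\to0 .
\end{equation}
Replacing $M_k$ by $M_k'$ and mutating $B$ then gives a new monoidal seed. We call
$\shc$ a \emph{monoidal categorification} of $\A(\Seed)$ if $K(\shc)=\A(\Seed)$ and $\Seed$
admits successive mutations in all directions. In that case every cluster monomial
is the class of a real simple module.
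\end{definition}

\subsection{The division lemma}

\begin{lemma}\label{lem:div}
Let $M\in\shc$ be real simple, let $P$, $Q$ be simple modules commuting with $M$,
and let $z\in K(\shc)$.
\begin{enumerate}[{\rm(i)}]
\item If $[M]z=[P]$, then $z$ is the class of a simple module.
\item Assume that $[M]z=[P]+[Q]$, that $\La(M,Q)=\La(M,P)+2$, and that
$[Q]\notin[M]K(\shc)$. Then $z=[S]$ for a simple module $S$ with $\de(M,S)=1$,
$M\hc S\simeq Q$ and $S\hc M\simeq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\sum_S n_S[S]$ with distinct simple $S\in\shc$ and non-zero $n_S\in\Z$. Put
$h=\max_S\La(M,S)$ and $h'=\max_S\La(S,M)$. By (R5),
\[[M]z=\sum_{\La(M,S)=h}n_S[M\hc S]+\bigl(\text{terms }[T]\text{ with }\La(M,T)<h\bigr).\]
The modules $M\hc S$ in the sum have $\La(M,M\hc S)=h$, and they are distinct by
Lemma~\ref{lem:basic}\,(ii). So none of them cancels, and $h$ is the maximum of
$\La(M,-)$ on the terms of $[M]z$. In the same way, $h'$ is the maximum of $\La(-,M)$
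on these terms, and $S\hc M$ is a term attaining it whenever $\La(S,M)=h'$.

Fix a term $S$ of $z$ with $\La(M,S)=h$. Then $2\de(M,S)\le h+h'$.

(i) Here $M\hc S\simeq P$ and $h+h'=2\de(M,P)=0$. So $M\tens S\simeq P$, and $z=[S]$.

(ii) Here $h=\La(M,Q)$, $h'=\La(P,M)=-\La(M,P)$ and $M\hc S\simeq Q$. So $\de(M,S)\le1$.
The value $0$ would give $[Q]=[M][S]$. Hence $\de(M,S)=1$, which forces
$\La(S,M)=h'$ and $S\hc M\simeq P$. By (R4), $[M][S]=[P]+[Q]$, so $z=[S]$.
\end{proof}

\begin{theorem}\label{thm:crit}
If $\Seed$ is a compatible monoidal seed in $\shc$ and $K(\shc)=\A(\Seed)$, then $\shc$
is a monoidal categorification of $\A(\Seed)$.
\end{theorem}

\begin{proof}
It suffices to show that $\Seed$ admits a mutation at each $k$, and that the new seed is
compatible. We have $x_k'\in K(\shc)$ and $x_kx_k'=[P_k^+]+[P_k^-]$. By \eqref{eq:comp}
and Lemma~\ref{lem:irr}\,(i), Lemma~\ref{lem:div}\,(ii) applies. So $x_k'$ is the class
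of a simple module $M_k'$ satisfying \eqref{eq:ses}.

We claim that every monomial in the mutated cluster is the class of a simple module,
and we argue by induction on the exponent of $x_k'$. Exponent zero is clear. For a
monomial $x_k'y$, the induction hypothesis shows that
\[x_k\cdot x_k'y=[P_k^+]y+[P_k^-]y\]
is a sum of two simple classes. Now $x_k'y$ is the class of a module. If this module
were not simple, it would have exactly two factors, and one of them would have class
$x_k^{-1}[P_k^+]y$. This contradicts Lemma~\ref{lem:irr}\,(i). Hence $M_k'$ is real and
commutes with $M_i$ for $i\ne k$.

By Lemma~\ref{lem:basic}\,(i), $\La(M_i,M_k')=\La(M_i,P_k^-)-\La(M_i,M_k)$ for $i\ne k$.
So the form of the new seed is $\la$, written in the basis
\[e_k'=-e_k+\sum_i[-b_{ik}]_+e_i,\qquad e_i'=e_i\quad(i\ne k).\]
In this basis the columns of the mutated matrix represent $\beta_k'=-\beta_k$ and
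$\beta_j'=\beta_j+[b_{kj}]_+\beta_k$ for $j\ne k$. For $j\ne k$ we get
$\la(e_k',\beta_j')=-2[-b_{jk}]_++2[b_{kj}]_+=0$. The remaining cases of
$\la(e_i',\beta_j')=-2\delta_{ij}$ are immediate from \eqref{eq:comp}.
\end{proof}

\section{Determinantial modules in $\Ca_J$}\label{sec:det}

From now on, $J=\Z$, $N\ge2$, and $\{V_a\}_{a\in J}$ is a family of real simple modules
such that
\begin{equation}\label{eq:hyp}
\begin{aligned}
&\text{(a) $\de(V_a,V_b)=1$ if $|a-b|=1$, and $\de(V_a,V_b)=0$ otherwise,}\\
&\text{(b) $\hd(V_a\tens V_{a+1}\tens\cdots\tens V_{a+N-1})\simeq\one$ for all $a$.}
\end{aligned}
\end{equation}
Let $\Ca_J$ be the smallest full subcategory of $\Ca_\g$ which contains the $V_a$ and is
stable under subquotients, extensions and tensor products. Its simple objects are the
factors of tensor products of the $V_a$.

A simple module is \emph{supported on} $I\subset\Z$ if it is a factor of a tensor
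product of modules $V_x$ with $x\in I$. By (R2), it then commutes with every simple
module which commutes with all these $V_x$. In particular, modules supported on sets at
distance at least $2$ commute. We use such consequences of (R2) freely.

\subsection{Rows and columns}
For $0\le b-a+1\le N$, put $V[a,b]=\hd(V_a\tens\cdots\tens V_b)$, with $V[a,a-1]=\one$.
This module is simple, since a decomposable quotient of $V_a\tens\cdots\tens V_b$ would
give one of $V_a\tens\cdots\tens V_{a+N-1}$. Hence $V[a,b]\simeq V[a,c]\hc V[c+1,b]$ for
$a-1\le c\le b$. By \eqref{eq:hyp}\,(b) and \eqref{eq:adj},
\begin{equation}\label{eq:dual}
\D V[a,b]\simeq V[b+1,a+N-1].
\end{equation}
We also put $C[a,a-1]=\one$, and $C[a,b]=V_b\hc C[a,b-1]$ for all $b\ge a$.

\begin{lemma}\label{lem:rows}
The modules $V[a,b]$ and $C[a,b]$ are real and commute with $V_x$ for $a\le x\le b$.
Moreover $C[a,b]\simeq C[a+1,b]\hc V_a$ for $a\le b$.
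\end{lemma}

\begin{proof}
We use induction on $b-a$, and may assume $a<b$. Since $\de(V_a,V[a+1,b])\le1$, the module
$V[a,b]=V_a\hc V[a+1,b]$ is real and commutes with $V_a$, by
Lemma~\ref{lem:basic}\,(iv),\,(v). It commutes with $V_x$ for $a+2\le x\le b$ by (R2). It
commutes with $V_{a+1}$ by Lemma~\ref{lem:basic}\,(vi) for
$(A,L,B)=(V_a,V_{a+1},V[a+2,b])$.

By \eqref{eq:dual}, $\D V_b$ commutes with all modules supported on $\Z_{<b}$. So
Lemma~\ref{lem:basic}\,(iii) and the induction hypothesis give
\[C[a,b]\simeq(V_b\hc V_{b-1})\hc C[a,b-2],\qquad
C[a,b]\simeq V_b\hc(C[a+1,b-1]\hc V_a)\simeq C[a+1,b]\hc V_a.\]
The first paragraph now applies to $C[a,b]$, with $(A,L,B)=(V_b,V_{b-1},C[a,b-2])$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $b-N<c'<c\le b$, and let $S$, $S'$ be simple modules supported on $\Z_{<b}$. Then
$V[c,b]\hc S$ is not a factor of $V[c',b]\tens S'$.
\end{lemma}

\begin{proof}
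Note that $b\le c+N-2$. We first check that $V[c,b]\not\simeq\one$. Otherwise
$\D V_c\simeq V[c+1,b]$ would commute with $\D^2V_c\simeq V_{c+N}$. This would give
$V_c\simeq\one$, contrary to \eqref{eq:hyp}\,(a).

Put $E=\D V[c,b]\simeq V[b+1,c+N-1]$, so that $\D E\simeq V[c+N,b+N]$. The module $E$
commutes with $S'$. It commutes with $V[c',b]$, because $\D E$ commutes with
$\D V[c',b]\simeq V[b+1,c'+N-1]$. So $E$ commutes with every factor of $V[c',b]\tens S'$.

Suppose that $E$ commutes with $T=V[c,b]\hc S$. Then $S\simeq T\hc E\simeq T\tens E$ by
Lemma~\ref{lem:basic}\,(ii). The equality case of (R2) gives
$\de(\D E,E)\le\de(\D E,S)=0$. So $E\simeq\one$, which is a contradiction.
\end{proof}

\subsection{Minors}
Let $0\le\ell\le N$, and let $a,b$ be integers with $m:=b-a+2-\ell\ge0$. We define a simple
module $W^\ell[a,b]$, of \emph{size} $m$, by
\[W^\ell[a,b]=\one\quad(m=0),\qquad W^\ell[a,b]=V[b-\ell+1,b]\hc W^\ell[a,b-1]\quad(m\ge1).\]
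It is $\one$ if $\ell\in\{0,N\}$, it is $V[a,b]$ if $m=1$, and it is $C[a,b]$ if $\ell=1$.
For $\ell,m\ge1$, it is a quotient of a tensor product of modules $V_x$ $(a\le x\le b)$ in
which $V_a$ and $V_b$ occur just once. Hence
\begin{equation}\label{eq:out}
\de(V_x,W^\ell[a,b])\le1\ \text{ if }x\in\{a-1,b+1\},\qquad
\de(V_x,W^\ell[a,b])=0\ \text{ if }x\notin[a-1,b+1].
\end{equation}

Let $v_{c,d}\in K(\Ca_J)$ be the class of $V[c,d]$ if $0\le d-c+1\le N$, and $0$ otherwise.
Consider the $m\times m$ minor
\[w^\ell[a,b]=\det(v_{c,d})_{a\le c\le a+m-1,\ b-m+1\le d\le b}.\]
It is $1$ if $m=0$, and also if $\ell\in\{0,N\}$, since the matrix is then unitriangular.
For $1\le\ell<N$ and $m\ge2$, the Desnanot--Jacobi identity reads
\begin{equation}\label{eq:DJ}
w^\ell[a,b-1]\,w^\ell[a+1,b]=w^\ell[a,b]\,w^\ell[a+1,b-1]+w^{\ell+1}[a,b]\,w^{\ell-1}[a+1,b-1].
\end{equation}

\begin{lemma}\label{lem:col}
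The class of $C[a,b]$ is $w^1[a,b]$.
\end{lemma}

\begin{proof}
We use induction on $b-a$, and may assume $a\le b$. Put $c_0=\max(a,b-N+1)$, and put
$H_c=V[c,b]\hc C[a,c-1]$ for $c_0\le c\le b$. For $c=c_0$, one of the two modules is $\one$, so
$v_{c_0,b}\,w^1[a,c_0-1]=[H_{c_0}]$.

Let $c>c_0$. The modules $C[a,c-2]$ and $V[c,b]$ commute, so
$V_{c-1}\tens C[a,c-2]\tens V[c,b]$ has a simple head. Both $C[a,c-1]\hc V[c,b]$ and $H_{c-1}$
are quotients of it, so they are isomorphic. Moreover $H_c\not\simeq H_{c-1}$ by
Lemma~\ref{lem:sep}, and $\de(V[c,b],C[a,c-1])\le1$. Hence (R4) gives
$v_{c,b}\,w^1[a,c-1]=[H_c]+[H_{c-1}]$. Therefore
\[[C[a,b]]=[H_b]=\sum_{c=a}^b(-1)^{b-c}\,v_{c,b}\,w^1[a,c-1].\]
This is the expansion of $w^1[a,b]$ along its last column.
\end{proof}

\subsection{The T-system}

\begin{theorem}\label{thm:T}
Let $1\le\ell<N$, and let $Z=W^\ell[a,b]$ have size $m\ge1$.
\begin{enumerate}[{\rm(i)}]
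\item $[Z]=w^\ell[a,b]$.
\item $Z$ is real and commutes with $V_x$ for $a\le x\le b$.
\item If $m\ge2$, then $X=W^\ell[a,b-1]$ and $Y=W^\ell[a+1,b]$ satisfy
\begin{gather*}
\de(X,Y)=\de(X,V_b)=\de(V_a,Y)=1,\\
Y\hc X\simeq W^\ell[a,b]\tens W^\ell[a+1,b-1],\qquad
X\hc Y\simeq W^{\ell+1}[a,b]\tens W^{\ell-1}[a+1,b-1].
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $b-a$, and for fixed $[a,b]$ induction on $\ell$. For $\ell=1$, (i) and
(ii) are Lemmas~\ref{lem:col} and~\ref{lem:rows}. So assume that (i) and (ii) hold for $Z$,
and that $m\ge2$. Put
\[Z^+=W^{\ell+1}[a,b],\qquad Y'=W^\ell[a+1,b-1],\qquad Y''=W^{\ell-1}[a+1,b-1].\]
We have to prove (iii) for $Z$, and (i), (ii) for $Z^+$.

\smallskip\noindent\emph{Step 1: the module $Y\hc X$.}
Both $X$ and $Y$ commute with $V_x$ for $a<x<b$. So (R2) and \eqref{eq:out} give
\begin{equation}\label{eq:le1}
\de(X,Y)\le\de(X,V_b)\le1,\qquad \de(X,Y)\le\de(V_a,Y)\le1 .
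\end{equation}
Let $U=V[b-\ell+1,b]$. Then $Y=U\hc Y'$ embeds in $Y'\tens U$, so $U$ is a quotient of
$\D^{-1}Y'\tens Y$. Hence $Z=U\hc X$ is a quotient of $\D^{-1}Y'\tens Y\tens X$. By
\eqref{eq:adj} we get a non-zero map $Y\tens X\to Y'\tens Z$. Its target is simple by (ii),
so $Y\hc X\simeq Y'\tens Z$. Now \eqref{eq:DJ} becomes
\begin{equation}\label{eq:rest}
[X][Y]-[Y\hc X]=w^{\ell+1}[a,b]\,[Y''].
\end{equation}

\smallskip\noindent\emph{Step 2: the module $X\hc Y$.}
The class $[Z^+]$ occurs in $w^{\ell+1}[a,b]$ with non-zero coefficient. This is trivial if
$\ell+1=N$. Otherwise we expand along the last column:
\[w^{\ell+1}[a,b]=v_{b-\ell,b}\,[W^{\ell+1}[a,b-1]]+\sum_{b-N<c<b-\ell}v_{c,b}\,f_c ,\]
where each $f_c$ is an integral combination of simple modules supported on $\Z_{<b}$. The
module $Z^+$ occurs in the first summand by definition, and in no other by
Lemma~\ref{lem:sep}.

Thus \eqref{eq:rest} is non-zero. So all the numbers in \eqref{eq:le1} are $1$, and
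\eqref{eq:rest} is the class of $X\hc Y$. This module commutes with $Y''$, since $X$ and $Y$ do.
By Lemma~\ref{lem:div}\,(i), $w^{\ell+1}[a,b]$ is the class of a simple module, which must be
$Z^+$. This proves (iii) for $Z$ and (i) for $Z^+$.

\smallskip\noindent\emph{Step 3: {\rm(ii)} for $Z^+$.}
By Lemma~\ref{lem:rows}, we may assume $\ell+1<N$ and $m\ge3$. We have
\[\de(V[b-\ell,b],W^{\ell+1}[a,b-1])\le\de(V_b,W^{\ell+1}[a,b-1])\le1,\]
so $Z^+$ is real by Lemma~\ref{lem:basic}\,(v). Since $Z^+\tens Y''$ is a factor of $X\tens Y$,
\[\de(V_x,Z^+)+\de(V_x,Y'')\le\de(V_x,X)+\de(V_x,Y).\]
The right-hand side is $0$ for $a<x<b$, and $1$ for $x\in\{a,b\}$. If $\ell\ge2$, then
$\de(V_a,Y'')=\de(V_b,Y'')=1$ by (iii) for shorter intervals, and we are done.

If $\ell=1$, then $Y''=\one$ and $Z=V_b\hc X$. Expanding $[V_b][X][Y]$ in two ways gives
\[[Z][Y]+[X\hc V_b][Y]=[V_b][Y'][Z]+[V_b][Z^+].\]
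The left-hand side has length at most $1+2$, because $\de(Z,Y)=0$ and
$\de(X\hc V_b,Y)\le\de(X,Y)+\de(V_b,Y)=1$. The first term on the right has length at least $2$,
because $\de(V_b,Y')=1$ by (iii) for $[a+1,b]$. So $V_b\tens Z^+$ is simple. Finally,
$Z\simeq Y\hc V_a$ by Lemma~\ref{lem:rows}, and the same count applied to
\[[Z][X]+[V_a\hc Y][X]=[V_a][Y'][Z]+[V_a][Z^+]\]
shows that $V_a\tens Z^+$ is simple.
\end{proof}

We record two consequences for the modules $W^\ell[a,b]$ with $1\le\ell<N$ and $m\ge1$.
\begin{gather}
\text{Two such modules commute if one interval contains the other.}\label{eq:nest}\\
\text{The isomorphism class of $W^\ell[a,b]$ determines $[a,b]$.}\label{eq:det}
\end{gather}
The first follows from (ii). The second holds because $V_x$ fails to commute with $W^\ell[a,b]$
exactly for $x\in\{a-1,b+1\}$.

\section{Main result}\label{sec:main}

\subsection{The monoidal seed $\Seed_N$}
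Let $\K=\{(\ell,m)\mid1\le\ell<N,\ m\ge1\}$. A vertex $(\ell,m)$ is \emph{even} or \emph{odd}
according to the parity of $\ell+m$, and its \emph{level} is $\ell+m-1$. Let $\mathsf Q_N$ be the
quiver on $\K$ with the arrows
\[(\ell,m\pm1)\longrightarrow(\ell,m)\longrightarrow(\ell\pm1,m)\qquad\text{for even }(\ell,m),\]
whenever both ends lie in $\K$. Each unit square of the grid is an oriented $4$-cycle. Let $B_N$
be its matrix, with $b_{ij}=1$ for an arrow $i\to j$. Put
\[I_n=\bigl[-\lfloor(n-1)/2\rfloor,\lfloor n/2\rfloor\bigr],\qquad
M_{\ell,m}=W^\ell I_{\ell+m-1},\qquad \Seed_N=(\{M_k\}_{k\in\K},B_N).\]
The intervals $I_1=[0,0]$, $I_2=[0,1]$, $I_3=[-1,1],\dots$ are nested. So $\Seed_N$ is a monoidal
seed in $\Ca_J$ by \eqref{eq:nest}.

\begin{proposition}\label{prop:comp}
The seed $\Seed_N$ is compatible.
\end{proposition}

\begin{proof}
Let $k=(\ell,m)$ have level $n$, and put $z_i=\la(e_i,\beta_k)+2\delta_{ik}$. We show that all $z_i$
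vanish, by induction on $n$.

Write $I_{n+1}=[a,b]$, so that $I_{n-1}=[a+1,b-1]$. Take $X$ and $Y$ as in
Theorem~\ref{thm:T}\,(iii). Then $M_k=X$ if $k$ is even, and $M_k=Y$ if $k$ is odd. Let $M_k'$ be the
other one. In both cases the theorem says that $M_k\hc M_k'\simeq P_k^-$ and
$M_k'\hc M_k\simeq P_k^+$. By (R5),
\[\la(e_k,\beta_k)=-\La(P_k^+,M_k)-\La(M_k,P_k^-)=-2\de(M_k,M_k')=-2,\]
so $z_k=0$. If the level of $i$ is not $n$, then $M_i$ commutes with $M_k'$ by \eqref{eq:nest}, and
$z_i=0$ by Lemma~\ref{lem:basic}\,(i).

Now let $j=(\ell',m')$ have level $n-1$. The induction hypothesis gives
$\la(\beta_k,\beta_j)=-2b_{jk}$. By skew-symmetry,
\[\sum_i b_{ij}z_i=\la(\beta_j,\beta_k)+2b_{kj}=2b_{jk}+2b_{kj}=0.\]
The neighbors of $j$ of level $n$ are $(\ell',m'+1)$ and $(\ell'+1,m')$, and their coefficients
$b_{ij}$ are opposite. So $z_i$ takes the same value at any two consecutive vertices of level $n$.
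This common value is $z_k=0$.
\end{proof}

\subsection{Monoidal categorification via $\Ca_J$}
Put $\A(N)=\A(\Seed_N)$. Let $\RR\subset K(\Ca_J)$ be the subring generated by the $v_{c,d}$ with
$1\le d-c+1<N$. It contains every $w^\ell[a,b]$. The next proof uses the familiar bipartite sequence
of mutations, as in \cite{Ke13,KKOP19}.

\begin{proposition}\label{prop:poly}
For $1\le\ell<N$, each $w^\ell[a,b]$ of size $m\ge1$ is a cluster variable of $\A(N)$ and a prime
element of $\RR$. The ring $\RR$ is a polynomial ring in the above generators.
\end{proposition}

\begin{proof}
Write $T_{\ell,m}(t)=w^\ell[a,b]$, where $t=a+b\equiv\ell+m \pmod 2$. Then \eqref{eq:DJ} reads
\[T_{\ell,m}(t-1)\,T_{\ell,m}(t+1)=T_{\ell,m+1}(t)\,T_{\ell,m-1}(t)+T_{\ell+1,m}(t)\,T_{\ell-1,m}(t),\]
with $T_{0,m}=T_{N,m}=T_{\ell,0}=1$. The initial cluster has $t=0$ at the even vertices and $t=1$ at
the odd ones.

The vertices of one parity are pairwise non-adjacent. Mutating at all of them reverses
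$\mathsf Q_N$, since the two diagonal arrows created in each unit square cancel. So alternating
rounds of even and odd mutations produce the variables with $t=2,3,\dots$ in turn. Starting with an
odd round produces those with $t=-1,-2,\dots$. To use only finitely many mutations, fix $r\gg0$, and
in round $s$ mutate only at vertices with $m\le r-2s$. By induction on $s$, after round $s$ each vertex
with $m<r-2s$ has the same variable and the same incident arrows as in the unrestricted procedure.
Hence every $T_{\ell,m}(t)$ is a cluster variable, and $\RR\subset\A(N)$.

The generators of $\RR$ are the $T_{\ell,1}(t)$. By their expression as minors, the $n(N-1)$ initial
variables with $m\le n$ are polynomials in the $n(N-1)$ generators with $1-n\le t\le n$. The former are
algebraically independent by Lemma~\ref{lem:laurent}\,(i), hence so are the latter. Since $n$ is
arbitrary, $\RR$ is a polynomial ring over $\Z$. Each $T_{\ell,m}(t)$ is irreducible in it by
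Lemma~\ref{lem:irr}\,(ii), hence prime.
\end{proof}

\begin{theorem}\label{thm:main}
Under the assumption \eqref{eq:hyp}, we have $K(\Ca_J)=\RR=\A(N)$, and $\Ca_J$ is a monoidal
categorification of $\A(N)$ with initial monoidal seed $\Seed_N$. In particular,
\begin{enumerate}[{\rm(i)}]
\item every cluster monomial is the class of a real simple module in $\Ca_J$,
\item every cluster monomial is a Laurent polynomial in the initial cluster with coefficients in
$\Z_{\ge0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We compare denominators in the factorial ring $\RR$, as in \cite{GLS13}. If $f$ is a Laurent
polynomial in the initial cluster, then its reduced denominator is a product of primes $x_k$. So
$f\in\RR$ provided that, for each $k$, it is also a Laurent polynomial in some primes of $\RR$
different from $\pm x_k$.

For $f\in\A(N)$, the cluster mutated at $k$ is such a family of primes. Hence $\A(N)=\RR$.

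Let $f=[S]$, where $S$ is a factor of a tensor product of modules $V_a$. The class of this product lies
in $\A(N)$. So $f$ is a Laurent polynomial in the initial cluster by Lemma~\ref{lem:laurent}\,(ii). The
shifted family $\{V_{a+1}\}_{a\in J}$ also satisfies \eqref{eq:hyp}, so $f$ is also a Laurent polynomial in
the classes of the modules $W^\ell(I_{\ell+m-1}+1)$. These are primes of $\RR$. They differ from every
$\pm x_k$ by \eqref{eq:det}. Hence $K(\Ca_J)=\RR$.

Proposition~\ref{prop:comp} and Theorem~\ref{thm:crit} now give the monoidal categorification and (i).
Then (ii) follows from Lemma~\ref{lem:laurent}\,(ii).
\end{proof}

\subsection{Comparison with the Schur--Weyl duality functor}\label{sec:compare}
In \cite[(6.1)]{KKOP19} the $V_a$ are quasi-good, hence real simple. Conditions (a) and (b)(1) there
are our \eqref{eq:hyp}; conditions (b)(2) and (b)(3) have not been needed. The exchange matrix in
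\cite[Theorem 6.10]{KKOP19} is $B_N$. Its initial variables are written
$[\F(\mathrm M_{\widetilde w}(p,0))]$, and it remains to see that they are ours.

We recall this notation, ignoring gradings. The functor $\F$ is a duality functor from finite-dimensional
modules over the quiver Hecke algebra of type $A_\infty$ to $\Ca_\g$. Let $L[a,b]$ be the one-dimensional
module attached to the word $(a,a+1,\dots,b)$. By \cite[\S\,3, \S\,4.2]{KKK18}, $\F$ is exact and
monoidal, and $\F(L[a,a])\simeq V_a$. Moreover, for $a<b$, the module $L[a,b]$ is a quotient of
$L[a,a]\circ L[a+1,b]$, and there is an exact sequence
\begin{equation}\label{eq:four}
0\to L[a,b]\to L[b,b]\circ L[a,b-1]\to L[a,b-1]\circ L[b,b]\to L[a,b]\to0 .
\end{equation}
The infinite word $\widetilde w$ is
\[(s_0)\,(s_1s_0)\,(s_{-1}s_0s_1)\,(s_2s_1s_0s_{-1})\,(s_{-2}s_{-1}s_0s_1s_2)\cdots .\]
Let $(\ell,m)$ have level $n$, and write $I_n=[a,b]$. Then $(\ell,m)$ labels the position $p$ of the
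letter $s_j$, $j=b-m+1$, in the $n$-th bracket. By definition, $\mathrm M_{\widetilde w}(p,0)$ is the simple
module whose character is the unipotent minor $D(\widetilde w_{\le p}\La_j,\La_j)$, where $\La_j$ is the
fundamental weight. At $q=1$, the character map embeds the Grothendieck ring into the ring of functions on
the unipotent group, and unipotent minors are matrix coefficients between extremal vectors. In these
conventions $L[c,d]$ has character $D(s_c\cdots s_d\La_d,\La_d)$ (\cite[Proposition 10.2.3]{KKKO18}).

\begin{proposition}
We have $\F(\mathrm M_{\widetilde w}(p,0))\simeq M_{\ell,m}$ for $(\ell,m)\in\K$.
\end{proposition}

\begin{proof}
We first show that $[\F(L[c,d])]=v_{c,d}$, by induction on $d-c$. Let $1\le d-c<N$. The images of the
middle terms of \eqref{eq:four} are $V_d\tens V[c,d-1]$ and $V[c,d-1]\tens V_d$. By
Theorem~\ref{thm:T}\,(iii), (R4) and (R5), they have length two and non-isomorphic heads. So the map between
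them is not bijective. Nor is it zero, since both would then be isomorphic to $\F(L[c,d])$. Its cokernel is
therefore $V[c,d]$. If $d-c=N$, then $\F(L[c,d])$ is a quotient of both $V_c$ and $V_d$. These are not
isomorphic by \eqref{eq:hyp}\,(a), so it vanishes. By \eqref{eq:four}, it then vanishes for $d-c>N$.

The first $n$ brackets of $\widetilde w$ multiply to the longest element $w_0$ of the Weyl group with nodes
$[a,b]$, and $s_j$ occurs once in the $n$-th bracket. So $\widetilde w_{\le p}\La_j=w_0\La_j$. For the Lie
algebra with these nodes, the representation of highest weight $\La_b$ has a basis $u_{b+1},\dots,u_a$ with
$u_c=f_cu_{c+1}$. Its matrix coefficient from $u_c$ to $u_{d+1}$ is the character of $L[c,d]$ if $c\le d$, is
$1$ if $c=d+1$, and is $0$ otherwise. Its $m$-th exterior power has highest weight $\La_j$, highest vector
$u_{b-m+2}\wedge\cdots\wedge u_{b+1}$ and lowest vector $u_a\wedge\cdots\wedge u_{a+m-1}$. So $D(w_0\La_j,\La_j)$
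is the minor of these coefficients with $a\le c\le a+m-1$ and $b-m+1\le d\le b$. Applying $\F$ gives
$[\F(\mathrm M_{\widetilde w}(p,0))]=w^\ell[a,b]=[M_{\ell,m}]$.
\end{proof}

\begin{remark}
Thus Theorem~\ref{thm:main} contains \cite[Theorem 6.10]{KKOP19}, and it applies to the families of types
$A$, $B$, $C$ and $D$ exhibited in \cite[\S\,6.2]{KKOP19}. The quantum cluster structure on the graded
category $\mathcal T_N$, which is an intermediate result there, is neither used nor reproved here.
\end{remark}

\end{document}
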